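\documentclass[3p,times,11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\biboptions{sort&compress}

\newcommand{\jpsi}{\ensuremath{J/\psi}}
\newcommand{\seff}{\sigma_{\rm eff}}
\newcommand{\stps}{\sigma_{\rm eff,TPS}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ce}[1]{Eq.~(\ref{#1})}

\begin{document}
\begin{frontmatter}
\title{Sharp constraints on triple and $n$-parton scatterings with correlated partons\\ for quarkonium studies at the high-luminosity LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Predictions and measurements of triple-quarkonium production rely on the relation $\stps=k\,\seff$ between the effective cross sections of triple (TPS) and double (DPS) parton scatterings. The value in use, $k=0.82\pm0.11$, is an average over a few proton profiles without parton correlations. It is replaced here by proven bounds, valid whenever the scatterings are independent for a given proton configuration and the configurations are superpositions of Gaussians with jointly Gaussian centres. The results are: (i) the bound $k\le\sqrt3/2$ and its optimal extension to any number of scatterings; (ii) for protons built by a cascade of isotropic steps, including the standard hot-spot models, the relation $k=(0.841\pm0.025)/\sqrt{1+v}$, where the range is strict and optimal and $v\ge0$ is the relative variance of the DPS rate; (iii) a TPS pocket formula of the same accuracy for three processes with different values of $\seff$; and (iv) a lower bound on TPS rates that involves DPS observables only. Hot-spot parameters fitted to HERA $\jpsi$ data give $k=0.65$--$0.69$, that is, TPS rates 40--60\% above the usual estimate at the same $\seff$.
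\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}

With 3~ab$^{-1}$ of proton-proton ($pp$) collisions, the high-luminosity LHC (HL-LHC) will turn the production of three quarkonia into a quantitative probe of the proton. In the review of the quarkonium programme by Chapon et al.~\cite{Chapon}, the case for such measurements rests on a relation due to d'Enterria and Snigirev~\cite{dES},
\begin{equation}
\stps=k\,\seff\,,\qquad k=0.82\pm0.11\,,
\label{eq:old}
\end{equation}
which links triple parton scattering (TPS) to double parton scattering (DPS). Triple-$\jpsi$ production, proposed as a TPS channel in~\cite{ShaoZhang}, has since been observed by the CMS collaboration, whose extraction of $\seff$ assumes \ce{eq:old}~\cite{CMS}. The experimental situation is surveyed in~\cite{Cui}.

Equation~(\ref{eq:old}) has three limitations. First, its two numbers are the mean and the standard deviation over a list of trial profiles, so it bounds nothing. Second, it neglects parton correlations, which are the usual explanation for the small measured values of $\seff$. Third, it needs a single $\seff$, whereas extractions range from about 3~mb in triple-$\jpsi$ events~\cite{CMS} to $16.6\pm4.7$~mb in forward $Z+\jpsi$ events~\cite{LHCb}.

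Our aim is to lift these three limitations for a wide class of correlated protons, with no restriction on the strength of the correlations. Section~\ref{sec:frame} recalls earlier work and defines this class. Section~\ref{sec:nps} derives optimal bounds for $n$-parton scattering (NPS), and Section~\ref{sec:tps} a two-sided TPS formula. Section~\ref{sec:onia} applies them to quarkonium production.

\section{Multiple scatterings of fluctuating protons}
\label{sec:frame}

\subsection{Theoretical status}

A standard way to include correlations is to let the proton fluctuate from event to event~\cite{CT09,FSTW,BSS}. We adopt it as our first assumption.

\paragraph{(A) Independence at fixed configuration.} For given configurations of both protons and a given impact parameter $b$, hard scatterings occur independently. The mean number of scatterings of type $A$ is $\sigma^A_{\rm SPS}T_A(b)$, where $\sigma^A_{\rm SPS}$ is the single-parton-scattering (SPS) cross section, $T_A\ge0$ and $\langle\int d^2b\,T_A\rangle=1$. The brackets denote the average over configurations.

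\medskip
The inclusive NPS cross section then reads
\begin{equation}
\sigma^{A_1\ldots A_n}_{\rm NPS}=\frac{m}{n!}\;S_{A_1\ldots A_n}\prod_{i=1}^n\sigma^{A_i}_{\rm SPS}\,,\qquad
S_{A_1\ldots A_n}=\Big\langle\int d^2b\,\prod_{i=1}^nT_{A_i}(b)\Big\rangle\,,
\label{eq:S}
\end{equation}
where $m$ counts the distinct orderings of the processes. The effective cross sections are defined by $S_{AB}=1/\seff^{AB}$ and $S_{ABC}=1/(\stps^{ABC})^2$. For $n$ identical processes we write $S_n=1/\sigma_{{\rm eff},n}^{\,n-1}$, so that $S_1=1$ and $k^2=S_2^2/S_3$. These quantities are taken to be finite. Under (A) alone, the Cauchy--Schwarz inequality gives
\begin{equation}
S_{n+1}S_{n-1}\ge S_n^2\,,
\label{eq:CS}
\end{equation}
and hence $k\le1$, with equality for a flat overlap function.

Beyond this elementary fact, $k$ has been studied one model at a time. Calucci and Treleani computed $\tau=k^2$ in several correlated models, one of which is a proton fluctuating between two sizes~\cite{CT99,CT09}. The survey behind \ce{eq:old} used non-fluctuating profiles~\cite{dES,dESrev}. For DPS, correlations have been computed in a dipole cascade~\cite{Lund} and in the hot-spot model~\cite{BSS}, and a process-dependent $\seff$ has been fitted to data~\cite{Lovato}. A sharp bound has recently been obtained for a different quantity, the mean partonic separation at given $\seff$~\cite{Fowlie}, improving on~\cite{RC}. We know of no earlier bound on $k$ stronger than \ce{eq:CS} for protons with correlated substructure.

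\subsection{Gaussian ensembles and cascades}
\label{sec:class}

\paragraph{(B) Gaussian ensembles.} The overlap functions have the form
\begin{equation}
T_A(b)=\int\mu^A_\omega(d\alpha)\;g(b-Z_\alpha;C_\alpha)\,,
\label{eq:class}
\end{equation}
where $g(\,\cdot\,;C)$ is the normalised two-dimensional Gaussian with positive-definite covariance $C$. The label $\alpha$ may be discrete or continuous. The random variable $\omega$ has an \emph{arbitrary} distribution. It fixes the non-negative weights $\mu^A_\omega$, the widths $C_\alpha$ and the covariances of the centres $Z_\alpha$. At fixed $\omega$, the centres are jointly Gaussian with zero mean and \emph{arbitrary} correlations.

\paragraph{(C) Cascades.} A Gaussian ensemble is called a cascade if every $C_\alpha$ is isotropic and, at fixed $\omega$,
\begin{equation}
Z_\alpha=\sum_{e\in E_\alpha}\eta_e\,,
\label{eq:cascade}
\end{equation}
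where the steps $\eta_e$ are independent isotropic Gaussian vectors of zero mean. Each component uses some set $E_\alpha$ of steps, and components are correlated through the steps that they share.

\medskip
A shift common to all $Z_\alpha$ drops out of \ce{eq:S}, so the configurations may be recentred in any way. Moreover, the overlap inherits (B) or (C) from the parton densities of two independent protons. Indeed, components $a$ and $a'$ centred at $X_a$ and $X'_{a'}$ give a component $\alpha=(a,a')$ with $Z_\alpha=X_a-X'_{a'}$ and $C_\alpha=C_a+C'_{a'}$. Flavours and momentum fractions can be included in the labels, and partonic cross sections and cuts in the weights. No factorisation of longitudinal and transverse variables is needed.

Cascades include:
\begin{itemize}
\item the dipole form factor, since $(1+q^2/m_g^2)^{-2}=\int_0^\infty du\,u\,e^{-u}e^{-uq^2/m_g^2}$;
\item double Gaussians, and the overlaps $\exp[-(b/r)^\nu]$ with $0<\nu\le2$, which are completely monotone in $b^2$ and thus mixtures of Gaussians by Bernstein's theorem;
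\item any fluctuation of the size or of the overall parton content of these profiles;
\item Gaussian-distributed hot spots of fluctuating number, size and strength, with any depth of further substructure, and more generally branching diffusions in the transverse plane whose branching does not depend on the position.
\end{itemize}
The larger class (B) also contains randomly oriented ellipsoidal protons, and straight flux tubes stretched between Gaussian-distributed quarks.

Some effects are left out. Assumption (A) does not describe spin and colour correlations, exact sum-rule constraints, or the perturbative splitting of one parton into exactly two. Assumption (B) excludes hard-core repulsion between hot spots and sharp-edged profiles. The sharp-edged overlaps considered in~\cite{dES} have $\sqrt3/2<k\le1$, so (B) cannot simply be dropped from what follows.

\subsection{Effective cross sections as coincidence densities}

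Fix $\omega$ and labels $\alpha_1,\ldots,\alpha_n$, and set $Y_i=Z_{\alpha_i}+\xi_i$. The $\xi_i$ are Gaussian with zero mean and covariance $C_{\alpha_i}$. They are independent of the centres and of each other, even when labels coincide. The $Y_i$ therefore have a non-degenerate Gaussian joint density, equal to the average of $\prod_ig(y_i-Z_{\alpha_i};C_{\alpha_i})$ over the centres.

For a set of indices $I$, let $f_I$ be the joint density of $(Y_i)_{i\in I}$ and define
\begin{equation}
P_I=\int d^2b\;f_I(b,\ldots,b)\,.
\end{equation}
This is the density at the origin of the differences between these points. It depends only on $\omega$ and on the labels in $I$, it is symmetric in these labels, and it equals 1 for a single index. All integrands being non-negative, the integrations in \ce{eq:S} can be reordered to give
\begin{equation}
S_{A_1\ldots A_n}=\Big\langle\int\prod_{i=1}^n\mu_\omega^{A_i}(d\alpha_i)\;P_{1\ldots n}\Big\rangle\,,
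\label{eq:SP}
\end{equation}
where only the average over $\omega$ remains.

\section{Bounds on $n$-parton scatterings}
\label{sec:nps}

\subsection{An inequality for all $n$}

Our first result is that, in every Gaussian ensemble and for every $n\ge2$,
\begin{equation}
\boxed{\;S_{n+1}\,S_{n-1}\;\ge\;\frac{n^2}{n^2-1}\;S_n^2\;}
\label{eq:main1}
\end{equation}
In other words, the sequence $nS_n$ is log-convex. The case $n=2$ reads $k\le\sqrt3/2$. Thus no choice of correlations within this class can lower the TPS rate below that of a single Gaussian with the same $\seff$.

If each configuration is a single Gaussian, \ce{eq:main1} is immediate from the Cauchy--Schwarz inequality. The difficulty lies in the lumpy configurations, and it is handled by a geometric inequality.

\subsection{Derivation}

\paragraph{A geometric inequality.} Let $I=\{1,\ldots,n+1\}$. We claim that, for any $\omega$ and any labels,
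\begin{equation}
\binom{n+1}{2}^{-1}\sum_{i<j}s_{ij}\;\le\;1-\frac1{n^2}\,,\qquad
s_{ij}\equiv\frac{P_{I\setminus i}\,P_{I\setminus j}}{P_I\,P_{I\setminus\{i,j\}}}\,.
\label{eq:lemma}
\end{equation}
The function $F(y)=\int d^2b\,f_I(y_1+b,\ldots,y_{n+1}+b)$ is the Gaussian density of the differences $y_i-y_1$. Hence
\begin{equation}
F(y)=P_I\,\exp\Big(-\frac12\sum_{i,j}y_i^{T}L_{ij}\,y_j\Big)\,,
\end{equation}
where the $2\times2$ blocks $L_{ij}$ form a positive-semidefinite matrix $L$. Its kernel consists exactly of the common translations of all points, so $L$ has rank $2n$. Since $n+1\ge3$, a non-zero displacement of only one or two points is not such a translation. The block $L_{ii}$, and the $4\times4$ block $L_{[ij]}$ on the indices $i$ and $j$, are thus positive definite.

Integrating $F$ over $y_i$, or over $y_i$ and $y_j$, with all other arguments set to zero, gives
\begin{equation}
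P_{I\setminus i}=\frac{2\pi\,P_I}{\sqrt{\det L_{ii}}}\,,\qquad
P_{I\setminus\{i,j\}}=\frac{(2\pi)^2P_I}{\sqrt{\det L_{[ij]}}}\,.
\end{equation}
Let $R_{ij}=L_{ii}^{-1/2}L_{ij}L_{jj}^{-1/2}$. The Schur-complement formula yields
\begin{equation}
s_{ij}=\sqrt{\frac{\det L_{[ij]}}{\det L_{ii}\,\det L_{jj}}}
=\sqrt{\det\big(1-R_{ij}R_{ij}^T\big)}\;\le\;1-\frac12\tr R_{ij}R_{ij}^T\,.
\label{eq:amgm}
\end{equation}
The last step compares the geometric and arithmetic means of the two positive eigenvalues of $1-R_{ij}R_{ij}^T$.

The symmetric matrix $R=(R_{ij})$ has unit diagonal blocks, trace $2(n+1)$ and rank $2n$. Its eigenvalues therefore satisfy $\tr R^2\ge(\tr R)^2/(2n)$. This step is the Welch bound~\cite{Welch} in its version for subspaces (see e.g.~\cite{Bachoc}). Subtracting the diagonal blocks, one finds
\begin{equation}
\sum_{i\ne j}\tr R_{ij}R_{ij}^T\;\ge\;\frac{2(n+1)^2}{n}-2(n+1)=\frac{2(n+1)}{n}\,.
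\end{equation}
The sum has $n(n+1)$ terms, whose mean is thus at least $2/n^2$. Together with \ce{eq:amgm}, this proves \ce{eq:lemma}.

\paragraph{Average over the ensemble.} Multiply \ce{eq:lemma} by $P_I$ and integrate as in \ce{eq:SP}, with the same weight $\mu_\omega$ for all labels. By symmetry, all pairs $(i,j)$ contribute equally. Choosing the pair $(n,n+1)$ and writing $J=\{1,\ldots,n-1\}$, we obtain
\begin{equation}
\Big(1-\frac1{n^2}\Big)S_{n+1}\;\ge\;\Big\langle\int\prod_{i\in J}\mu_\omega(d\alpha_i)\;\frac{H_J^2}{P_J}\Big\rangle\,,\qquad
H_J=\int\mu_\omega(d\alpha_n)\,P_{J\cup n}\,.
\end{equation}
With the same measure, $H_J$ integrates to $S_n$ and $P_J$ to $S_{n-1}$. By the Cauchy--Schwarz inequality, the right-hand side is at least $S_n^2/S_{n-1}$. This proves \ce{eq:main1}.

\subsection{Optimal bounds from DPS and TPS data}

By \ce{eq:main1}, the ratio $(n+1)S_{n+1}/(nS_n)$ does not decrease with $n$. Its first two values are $2/\seff$ and $3/(2k^2\seff)$. It follows that, for all $n\ge3$,
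\begin{equation}
\Big(\frac{\seff}{\sigma_{{\rm eff},n}}\Big)^{n-1}\;\ge\;\frac{2^{n-1}}{n}\Big(\frac{3}{4k^2}\Big)^{n-2}\;\ge\;\frac{2^{n-1}}{n}\,.
\label{eq:alln}
\end{equation}
At given $\seff$, this lower bound on the NPS rate exceeds the one from \ce{eq:CS} by the factor $2^{n-1}/n$.

The first inequality is optimal for every $k\le\sqrt3/2$, simultaneously for all $n$. To see this, let each proton independently be a Gaussian of variance $s$ with probability $\sqrt p$, and of variance $\Lambda$ otherwise. (Variances always refer to one Cartesian component.) For $\Lambda\to\infty$ and $n\ge2$, one has $S_n\to p/[n(4\pi s)^{n-1}]$. Then $k^2\to3p/4$ and the first inequality becomes an equality. For $p=1$, so does the second.

This example also shows that $k$ can be arbitrarily small. No fixed range such as \ce{eq:old} can hold for all fluctuating protons. We now identify the quantity that controls $k$.

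\section{A TPS pocket formula with correlations}
\label{sec:tps}

\subsection{Statement of the formula}

Consider an event with a scattering of type $A$. The probability that it took place in the state $\omega$ and in the component $\alpha$ defines the average
\begin{equation}
\E_A[X]=\Big\langle\int\mu_\omega^A(d\alpha)\,X(\omega,\alpha)\Big\rangle\,,\qquad \E_A[1]=1\,.
\end{equation}
Given $\omega$ and $\alpha=\alpha_1$, the mean number of additional scatterings of type $B$ is $\sigma_{\rm SPS}^Bh_B$, where
\begin{equation}
h_B(\omega,\alpha_1)=\int\mu_\omega^B(d\alpha_2)\,P_{12}\,,\qquad \E_A[h_B]=\frac1{\seff^{AB}}\,.
\end{equation}
This DPS rate involves pairwise overlaps only, and the positions of the centres have already been averaged over. We define its relative covariance by
\begin{equation}
v_A=\frac{\E_A[h_B\,h_C]}{\E_A[h_B]\;\E_A[h_C]}-1\,,
\end{equation}
and $v_B$ and $v_C$ by cyclic permutation. Our second result is that, in every cascade,
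\begin{equation}
\boxed{\;\frac1{(\stps^{ABC})^2}=\frac1{3\kappa^2}\left[\frac{1+v_A}{\seff^{AB}\seff^{AC}}+\frac{1+v_B}{\seff^{AB}\seff^{BC}}+\frac{1+v_C}{\seff^{AC}\seff^{BC}}\right],\qquad \frac23<\kappa^2\le\frac34\;}
\label{eq:main2}
\end{equation}
The bound $\kappa^2\le3/4$ holds in every Gaussian ensemble. The whole three-body geometry is contained in $\kappa$, and it changes the TPS rate by at most $\pm6\%$ about the middle of its range.

For identical processes, $v\equiv v_A=v_B=v_C$ is a relative variance, and
\begin{equation}
k=\frac{\kappa}{\sqrt{1+v}}\,,\qquad \kappa=0.841\pm0.025\,,\qquad v\ge0\,.
\label{eq:k}
\end{equation}
Here $\pm0.025$ is the full allowed range rather than a standard deviation.

\subsection{Derivation}

For three points, the definition of $s_{ij}$ gives
\begin{equation}
P_{12}P_{13}+P_{12}P_{23}+P_{13}P_{23}=\Sigma\,P_{123}\,,\qquad \Sigma\equiv s_{12}+s_{13}+s_{23}\,.
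\label{eq:Sigma}
\end{equation}
Integrate this identity with $\mu^A_\omega(d\alpha_1)\,\mu^B_\omega(d\alpha_2)\,\mu^C_\omega(d\alpha_3)$ and average over $\omega$. The first term becomes $\E_A[h_Bh_C]$, and the other two follow by permutation. The left-hand side is thus the square bracket of \ce{eq:main2}. That equation therefore holds with $3\kappa^2$ equal to the mean of $\Sigma$, weighted by the integrand of $S_{ABC}$. Equation~(\ref{eq:lemma}) with $n=2$ gives $\Sigma\le9/4$. It remains to show that $\Sigma>2$ in a cascade.

Count each $\xi_i$ as one more step, used by $Y_i$ only. Let $\chi_i(e)=1$ if $Y_i$ uses the step $e$ and $\chi_i(e)=0$ otherwise, and let $u_e$ be the variance of that step. For one Cartesian component, define
\begin{equation}
c_1={\rm Cov}(Y_2-Y_1,\,Y_3-Y_1)=\sum_eu_e\,[\chi_2(e)-\chi_1(e)]\,[\chi_3(e)-\chi_1(e)]\,.
\end{equation}
The two brackets are both non-negative if $\chi_1(e)=0$, and both non-positive if $\chi_1(e)=1$. The step $\xi_1$ gives a strictly positive term. Hence $c_1>0$, and likewise for $c_2$ and $c_3$, defined by permutation.

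By bilinearity, $D_{ij}\equiv{\rm Var}(Y_i-Y_j)=c_i+c_j$. The covariance matrix of $(Y_2-Y_1,Y_3-Y_1)$ has the determinant $D_{12}D_{13}-c_1^2$. Since the two Cartesian components are independent and identically distributed,
\begin{equation}
P_{ij}=\frac1{2\pi(c_i+c_j)}\,,\qquad P_{123}=\frac1{(2\pi)^2(c_1c_2+c_1c_3+c_2c_3)}\,.
\label{eq:Pc}
\end{equation}
Inserting these expressions in \ce{eq:Sigma}, we find
\begin{equation}
\Sigma=\frac{2(c_1+c_2+c_3)(c_1c_2+c_1c_3+c_2c_3)}{D_{12}D_{13}D_{23}}=2+\frac{2\,c_1c_2c_3}{D_{12}D_{13}D_{23}}>2\,,
\label{eq:Sigmac}
\end{equation}
which completes the proof. Geometrically, $\Sigma$ is the sum of the squared sines of the angles of a triangle with sides $\sqrt{D_{ij}}$. A cascade produces only acute triangles, for which $2<\Sigma\le9/4$ is a classical inequality.

\subsection{Optimality of the range}

Neither end of the range can be improved, even for two identical protons with $v=0$. The value $\kappa^2=3/4$ is reached by a single Gaussian.

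For the other end, let each proton be a tree with $G$ generations, in which every node has $N$ daughters of equal weight. Let $u_j$ be the variance of the step leading to generation $j$, and $u_{G+1}$ the variance of the final spots. Choose them such that $2\sum_{j>l}u_j=N^{-2l}$ for $l=0,\ldots,G$, in arbitrary units. All labels are equivalent, so $v=0$. Equation~(\ref{eq:Sigma}) and permutation symmetry then give
\begin{equation}
\frac1{\kappa^2}=\frac{S_3}{S_2^2}=\int dQ\;\frac3\Sigma\,,\qquad
dQ=\frac{P_{12}P_{13}}{S_2^2}\prod_{i=1}^3\mu(d\alpha_i)\,,
\end{equation}
where $Q$ is a probability measure.

A random spot has its last common ancestor with a given spot in generation $l$ with probability $q_l=N^{-l}(1-1/N)$ for $l<G$, and $q_G=N^{-G}$. A pair of labels is described by two such levels $(l,l')$, one for each proton, and has $D=N^{-2l}+N^{-2l'}$. Under $Q$, the levels of the pairs $(1,2)$ and $(1,3)$ are independent. Each has a probability proportional to
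\begin{equation}
\frac{q_l\,q_{l'}}{N^{-2l}+N^{-2l'}}\;\longrightarrow\;\frac12\,\delta_{ll'}\qquad(N\to\infty)\,.
\end{equation}
With a probability tending to $G/(G+1)$, the variances $D_{12}$ and $D_{13}$ thus differ by a factor of at least $N^2$. Using $c_1c_2\le D_{12}^2/4$ and $c_3\le D_{23}$ in \ce{eq:Sigmac}, one has $\Sigma-2\le D_{12}/(2D_{13})$, and the same with $2\leftrightarrow3$. On these configurations $\Sigma\to2$, so that
\begin{equation}
\liminf_{N\to\infty}\frac1{\kappa^2}\ge\frac32\,\frac{G}{G+1}\,.
\end{equation}
For large $G$, $\kappa^2$ comes arbitrarily close to $2/3$.

\subsection{Impact of parton correlations on $k$}

Equation~(\ref{eq:k}) separates two kinds of correlations.
\begin{itemize}
\item \emph{Clustering into equivalent spots hardly changes $k$.} If the DPS rate is the same for all components and states, then $v=0$. The clustering may reduce $\seff$ by any factor, and yet $\sqrt{2/3}<k\le\sqrt3/2$. The TPS rate is then fixed within a factor $9/8$, compared with a factor $1.7$ across the one-standard-deviation range of \ce{eq:old}.
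\item \emph{Inequivalent spots or states lower $k$} through the factor $1/\sqrt{1+v}$. This also explains the low values $k=0.75$ and $0.66$ found in~\cite{dES} for $\nu=1$ and $0.7$. These profiles mix Gaussians of very different widths, and \ce{eq:k} requires $v>0.18$ and $v>0.5$, respectively.
\end{itemize}
Conversely, a measurement of $k$ determines $1+v$ with a theoretical accuracy of $\pm6\%$, whichever cascade describes the proton. The effect grows with the number of scatterings: in \ce{eq:alln}, one has $3/(4k^2)\ge1+v$.

\section{TPS studies with quarkonia}
\label{sec:onia}

\subsection{Hot spots constrained by exclusive $\jpsi$ production}

In the model fitted to HERA data in~\cite{MSSZ}, the proton has $N$ Gaussian hot spots of variance $B_q$. Their centres are drawn from a Gaussian of variance $B$. Their weights are $p_a/N$, where the $p_a$ are independent log-normal variables with unit mean and ${\rm Var}(\ln p_a)=\zeta^2$. Thus $\langle p_a^2\rangle=\lambda$ and $\langle p_a^3\rangle=\lambda^3$, with $\lambda=e^{\zeta^2}$. As in~\cite{BSS}, we take the gluon density to be proportional to this profile and impose no minimal distance between spots, a parameter that the fit leaves unconstrained.

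In one proton, two partons come from the same spot with weight $a_0$ and from different spots with weight $a_1$. For three partons, the weight is $t_3$ if all share a spot, $t_2$ if only a given pair does, and $t_1$ if none do:
\begin{equation}
a_0=\frac\lambda N\,,\quad a_1=\frac{N-1}N\,,\quad t_3=\frac{\lambda^3}{N^2}\,,\quad t_2=\frac{\lambda(N-1)}{N^2}\,,\quad t_1=\frac{(N-1)(N-2)}{N^2}\,.
\end{equation}
These three patterns add $(0,0,0)$, a permutation of $(0,0,2B)$, and $(B,B,B)$ to $(c_1,c_2,c_3)$. The spot widths of the two protons add $2B_q$ to each $c_i$. Let $d_j=2B_q+jB$ and $\Delta_{ijl}=d_id_j+d_id_l+d_jd_l$. Summing \ce{eq:Pc} over the patterns of both protons gives
\begin{align}
2\pi S_2&=\sum_{x,x'}\frac{a_xa_{x'}}{2d_{x+x'}}\,,\qquad
(2\pi)^2\E[h^2]=\sum_{x,y,x',y'}\frac{M_{xy}M_{x'y'}}{4\,d_{x+x'}\,d_{y+y'}}\,,\qquad
M=\begin{pmatrix}t_3&t_2\\t_2&t_1+t_2\end{pmatrix},
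\label{eq:hs2}\\
(2\pi)^2S_3&=\frac{t_3^2}{\Delta_{000}}+\frac{6t_3t_2}{\Delta_{002}}+\frac{2t_3t_1}{\Delta_{111}}+\frac{3t_2^2}{\Delta_{004}}+\frac{6t_2^2}{\Delta_{022}}+\frac{6t_2t_1}{\Delta_{113}}+\frac{t_1^2}{\Delta_{222}}\,.
\label{eq:hs3}
\end{align}
The summation indices take the values 0 and 1. The expression for $S_2$ coincides with Eq.~(35) of~\cite{BSS}.

For $N\ge2$, the ratios $M_{xy}/(a_xa_y)$ equal $\lambda$, $1$ or $(\lambda+N-2)/(N-1)$, and so lie between 1 and $\lambda$. Hence $1\le1+v\le\lambda^2$, and
\begin{equation}
\sqrt{2/3}\;e^{-\zeta^2}<k\le\sqrt3/2
\end{equation}
for all $N$, $B$ and $B_q$.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccc|ccc|cccc}\hline
$N$&$B$&$B_q$&$\zeta$&$2\pi S_2$&$(2\pi)^2\E[h^2]$&$(2\pi)^2S_3$&$\seff$ (mb)&$v$&$\kappa$&$k$\\\hline
3&4.45&0.346&0&0.1467&0.0215&0.0304&16.7&0&0.84&0.84\\
3&4.45&0.346&0.563&0.2338&0.0835&0.1160&10.5&0.53&0.85&0.69\\
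7&4.02&0.474&0.833&0.1333&0.0305&0.0426&18.4&0.72&0.85&0.65\\\hline
\end{tabular}
\caption{Values obtained by direct substitution in Eqs.~(\ref{eq:hs2}) and~(\ref{eq:hs3}), in GeV units unless stated otherwise. The last two rows use the central parameters of the two fits of~\cite{MSSZ}, as listed in~\cite{BSS}, with $N=6.79$ rounded to 7. The first row has no strength fluctuations. The values of $\seff$ quoted in~\cite{BSS} for these cases are about 17, 10.5 and 17~mb.}
\label{tab:hs}
\end{table}

Table~\ref{tab:hs} shows that $\kappa$ barely moves, while $k$ falls below the range of \ce{eq:old} for both fits. At fixed $\seff$, the TPS rates are 1.4 and 1.6 times those obtained with $k=0.82$. The sizeable uncertainties of the fitted parameters have not been propagated.

\subsection{Current status}

CMS measured a fiducial triple-$\jpsi$ cross section of $272^{+141}_{-104}\pm17$~fb. With $k=0.82$ and a common $\seff=2.7$~mb, it is made up of 18~fb from SPS, 202~fb from DPS and 53~fb from TPS~\cite{CMS}. Keeping a common $\seff$ and all central values, but freeing $k$, one has
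\begin{equation}
254\simeq202\,z+53\,(0.82/k)^2z^2\,,\qquad z=2.7~{\rm mb}/\seff\,.
\end{equation}
The value $k=0.65$ only raises $\seff$ to 3.0~mb. Reaching 10~mb would need $k\simeq0.11$, which in a cascade means $v\gtrsim50$. A TPS enhancement of the size found in Table~\ref{tab:hs} therefore does not explain the low CMS central value.

\subsection{HL-LHC prospects}

Larger samples should allow the TPS and DPS contributions to be separated~\cite{ShaoZhang}. We suggest the following uses of the above results.
\begin{itemize}
\item \emph{A test that involves observables only.} Divide the quarkonium phase space into bins with SPS fractions $f_j$. Let $\seff^{(j)}$ be the effective cross section with one quarkonium in bin $j$ and the other anywhere in the acceptance. Since $\mu=\sum_jf_j\mu^j$, one has $\E[h^2]=\sum_jf_j\E_j[h^2]\ge\sum_jf_j(\E_j[h])^2$. With $\kappa^2\le3/4$, this gives
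\begin{equation}
\frac1{\stps^2}\;\ge\;\frac43\sum_j\frac{f_j}{\big(\seff^{(j)}\big)^2}\,.
\label{eq:obs}
\end{equation}
Any kinematic dependence of $\seff$ raises the minimal TPS rate. A violation of \ce{eq:obs} would exclude all Gaussian ensembles at once.

\item \emph{Mixed final states.} For channels such as $\jpsi+\jpsi+Z$, \ce{eq:old} does not say which $\seff$ to use. Take $\seff^{AA}=5$~mb and $\seff^{AB}=15$~mb as an illustration. The two choices give TPS rates that differ by a factor of nine. For vanishing covariances, \ce{eq:main2} gives $\stps^{AAB}=8.0$--$8.5$~mb.

\item \emph{Four scatterings.} Once DPS and TPS are measured in an abundant channel, such as charm production, \ce{eq:alln} gives the optimal bound $\sigma_{{\rm eff},4}^3\le\frac89\,\stps^4/\seff$, and thus a minimal yield.
\end{itemize}

\section{Summary}

We have replaced the empirical relation between the TPS and DPS effective cross sections by proven bounds that allow for parton correlations. They hold for the fluctuating protons defined in Section~\ref{sec:frame}. They are not theorems of full QCD, since spin and colour correlations, sum rules and perturbative splitting remain to be included.

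Section~\ref{sec:nps} showed that $n/\sigma_{{\rm eff},n}^{\,n-1}$ is log-convex in every Gaussian ensemble. This gives $k\le\sqrt3/2$ and, within this class, the best possible lower bound on every higher NPS rate in terms of the DPS and TPS ones.

Section~\ref{sec:tps} derived a TPS pocket formula for cascades with process-dependent effective cross sections. For identical processes it reads $k=(0.841\pm0.025)/\sqrt{1+v}$, with a range that cannot be narrowed.

Section~\ref{sec:onia} applied this formula to hot spots fitted to HERA data and to the CMS triple-$\jpsi$ result, and proposed tests for the HL-LHC. Within this framework, comparing triple- and double-quarkonium production measures the variance of the DPS rate across the components and configurations of the proton.

\end{document}
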